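\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.25cm]{geometry}

\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Example}[subsection]{Example}
\newtheorem{Remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\trr}{\triangleright}
\DeclareMathOperator{\Cl}{Cl}
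\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\title{Kostant's cubic Dirac operator and Vogan's conjecture for $U_q(\mathfrak g)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 17B56, 16T20, 81R50}
\keywords{Quantum group, Dirac operator, Dirac cohomology, Vogan's conjecture, matrix factorisation}

\begin{document}

\begin{abstract}
Let $\mathfrak l$ be any Levi subalgebra of a complex simple Lie algebra~$\mathfrak g$. We construct a $U_q(\mathfrak l)$-invariant element $D_q$ in the tensor product of $U_q(\mathfrak g)$ with a $q$-deformed Clifford algebra. It is defined whenever $q$ is not a root of unity, it becomes Kostant's relative cubic Dirac operator at $q=1$, and its square is exactly a difference of two Casimir elements. We prove Vogan's conjecture for $D_q$ in the strong form of Huang--Pand\v zi\'c and Kostant. We also determine which other central elements are squares of Dirac operators, and compute the Dirac cohomology of finite-dimensional, simple highest weight and Verma modules.
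\end{abstract}

\maketitle

\section{Introduction}

Parthasarathy~\cite{Par} used a Dirac operator to construct discrete series representations of real semisimple groups. Kostant~\cite{Kos99} later attached such an operator to every quadratic subalgebra of a semisimple Lie algebra. We recall the case of a Levi subalgebra $\fl$ of a complex simple Lie algebra~$\fg$. Write
\[
 \fg=\fl\oplus\fs,\qquad \fs=\fu\oplus\bar\fu,
\]
where $\fu$ and $\bar\fu$ are opposite nilradicals, and let $b_i$, $b^i$ be dual bases of~$\fs$. Kostant's operator is
\[
 D=\sum_i b_i\otimes b^i+1\otimes\gamma_{\fs}\qquad\in U(\fg)\otimes\Cl(\fs),
\]
where $\gamma_\fs$ is a cubic element of the Clifford algebra. It commutes with the diagonal copy $\fl_\Delta$ of $\fl$ and satisfies
\begin{equation}\label{eq:classical}
 D^2=\Cas_\fg\otimes1-\Cas_{\fl_\Delta}+\|\rho\|^2-\|\rho_\fl\|^2 .
\end{equation}
If $\fu$ is abelian, then $\gamma_\fs=0$ and $D$ is Parthasarathy's operator for a Hermitian symmetric pair. The kernel of $D$ on finite-dimensional modules gives the multiplets of~\cite{GKRS}.

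For a $\fg$-module $X$, the operator $D$ acts on the tensor product of $X$ with the spin module. Vogan introduced the Dirac cohomology
\[
 H_D(X)=\ker D/(\ker D\cap\im D)
\]
and conjectured that it determines the infinitesimal character of $X$ whenever it is nonzero. Huang and Pand\v zi\'c~\cite{HP} proved this for symmetric pairs, and Kostant~\cite{Kos03} extended it to the cubic operator. Their theorem concerns the differential $[D,\cdot\,]$ on $(U(\fg)\otimes\Cl(\fs))^{\fl}$. Its cohomology is the centre $Z(\fl)$, and the class of $z\in Z(\fg)$ is the Harish-Chandra image $\zeta(z)$. Analogous theorems hold for graded affine Hecke algebras~\cite{BCT} and symplectic reflection algebras~\cite{Ciu}.

Much less is known for Drinfeld--Jimbo quantum groups. Pand\v zi\'c and Somberg~\cite{PS} treated $U_q(\fsl_2)$ relative to its Cartan subalgebra, including an analogue of Vogan's conjecture. Krutov and Pand\v zi\'c~\cite{KP} deformed the noncommutative Weil algebra of $\fsl_2$, introduced in~\cite{AM}, together with its cubic element. In higher rank, Harju~\cite{Har} defined invariant Dirac elements for the classical types. Neshveyev and Tuset~\cite{NT} transported the classical operator by a Drinfeld twist, which requires a completion of~$U_q(\fg)$. For abelian $\fu$, Kr\"ahmer and Tucker-Simmons~\cite{KTS} studied the sum of a Koszul differential and its adjoint. Formulas of the type~\eqref{eq:classical} were found in special cases, such as projective spaces~\cite{DD} and the Lagrangian Grassmannian of rank two~\cite{Mat}. As far as we know, Vogan's conjecture has not been proved for any $U_q(\fg)$ of rank greater than one.

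We obtain both the formula for the square and Vogan's conjecture for all $\fg$, all $\fl$, and all $q$ which are not roots of unity. Let $C$ be the central element of $U_q(\fg)$ whose value at the infinitesimal character $\Lambda$ is
\begin{equation}\label{eq:C}
 C(\Lambda)=\frac1\kappa\sum_{\alpha>0}[(\alpha,\Lambda)]_q^2,\qquad [x]_q=\frac{q^x-q^{-x}}{q-q^{-1}},
\end{equation}
where the constant $\kappa$ makes $C(\Lambda)=\|\Lambda\|^2$ at $q=1$. Theorem~\ref{thm:main} gives an odd $U_q(\fl)$-invariant element $D_q\in U_q(\fg)\otimes\Cl_q(\fs)$ such that
\[
 D_q^2=C\otimes1-\zeta(C)_\Delta,\qquad D_q|_{q=1}=D .
\]
No completion is involved, and the coefficients of $D_q$ are rational in a root of~$q$. Theorem~\ref{thm:vogan} says that the cohomology of $[D_q,\cdot\,]$ on invariants is the centre of $U_q(\fl)$, and that every central element $z$ of $U_q(\fg)$ satisfies
\[
 z\otimes1-\zeta(z)_\Delta=D_qa+aD_q
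\]
for some invariant~$a$. Both results remain true, apart from the classical limit, if $C$ is replaced by any other central element.

Our approach avoids generators and relations for the Clifford algebra. Classically, $D$ is the sum of the $\fu$-homology differential and a homotopy~\cite{Kos99,HPR}. As in~\cite{KTS}, we keep the differential. The homotopy is replaced by a finite system of higher homotopies, following the construction of matrix factorisations by Shamash and Eisenbud~\cite{Sha,Eis}. (Dirac operators were viewed as matrix factorisations in~\cite{FT}.) Existence, uniqueness and Vogan's conjecture then follow from a single vanishing statement, which refines the Casselman--Osborne lemma~\cite{CO}. Although the construction starts from a choice of $\fu$, we show for $\fl=\fh$ that the resulting cohomology has a Weyl group symmetry which $\fu$-homology lacks.

The contents are as follows. Notation is fixed in \S\ref{sec:pre}. In \S\ref{sec:cl} we define $\Cl_q(\fs)$, construct the Koszul differential and prove the vanishing statement. The operator $D_q$ is constructed in \S\ref{sec:dirac}, and Vogan's conjecture is proved in \S\ref{sec:vogan}. In \S\ref{sec:coh} we compute Dirac cohomology. Real forms are discussed in \S\ref{sec:real}, where we also say what remains open. The appendix contains three integrality arguments.

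\section{Preliminaries}\label{sec:pre}
We write $\Delta x=\sum x_{(1)}\otimes x_{(2)}$ for the coproduct, $S$ for the antipode, and $[a,b]$ for the supercommutator.

\subsection{Drinfeld--Jimbo quantum group $U_q(\fg)$}
Let $\fh\subset\fg$ be a Cartan subalgebra, $\alpha_i$ ($i\in I$) the simple roots, $P$ the weight lattice, $W$ the Weyl group and $\rho$ the half sum of positive roots. Short roots have squared length~$2$. Choose an integer $e>0$ with $e(P,P)\subset2\mathbb Z$, and put $q=v^e$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Over $\C(v)$, the quantum group has generators $E_i$, $F_i$, $K_\mu$ ($\mu\in P$) and the usual relations~\cite{Lus}. With $K_i=K_{\alpha_i}$, the coproduct is
\[
 \Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad
 \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,\qquad
 \Delta K_\mu=K_\mu\otimes K_\mu .
\]

Let $R$ be the ring obtained from $\C[v^{\pm1}]$ by inverting $v-\xi$ for all roots of unity $\xi\ne1$. It is a principal ideal domain. The elements $E_i$, $F_i$, $K_\mu$ and $(K_\mu-1)/(v-1)$ generate a Hopf algebra $U_R$ over $R$, which has the usual triangular decomposition. Its fibre at $v=1$ is $U(\fg)$. Its other fibres are the algebras $U_q(\fg)$ with $q$ not a root of unity.

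In \S\S\ref{sec:pre}--\ref{sec:vogan} the base ring $\Bbbk$ is either $R$ or one of its residue fields, and $U$ denotes the corresponding algebra. A vector has weight $\mu$ if each $K_\nu$ acts on it by $q^{(\nu,\mu)}$, with the usual meaning at $v=1$. For numerical $v$ we fix a logarithm of $v$. The simple module with dominant highest weight $\lambda\in P$ is denoted by $V_\lambda$.

\subsection{Levi subalgebras}
Fix $J\subset I$. Let $\fl$ be the corresponding Levi subalgebra, let $\fp=\fl\oplus\fu$ and $\bar\fp=\fl\oplus\bar\fu$ be the parabolic subalgebras, and write $\rho=\rho_\fl+\rho_\fu$. The Hopf subalgebra $U_\fl$ is generated by the Cartan part of $U$ and the $E_j$, $F_j$ with $j\in J$. Adjoining all $E_i$ gives $U_\fp$, and adjoining all $F_i$ gives $U_{\bar\fp}$. The \emph{level} of $\sum n_i\alpha_i$ is $\sum_{i\notin J}n_i$.

A \emph{lattice} is a $U_\fl$-module which is free of finite rank over $\Bbbk$ and is the direct sum of its weight spaces, with weights in $\frac12P$. Every lattice is a direct sum of Weyl modules $L_\gamma$, where $\gamma$ denotes the highest weight; see~\ref{app:lattices}. Hence a lattice is determined by its character, surjections of lattices split, and homomorphisms between lattices commute with specialisation.

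\subsection{The centre}
For $z\in Z(U)$, let $z(\Lambda)$ be the scalar by which $z$ acts on a module with highest weight $\Lambda-\rho$. The map $z\mapsto z(\cdot)$ is injective. Over $\C(v)$, and for $q$ not a root of unity, its image is spanned by the $W$-orbit sums of the functions $q^{2(\nu,\Lambda)}$, $\nu\in P$; see~\cite{VY}. In particular, \eqref{eq:C} defines a central element $C$. It belongs to $U_R$ by~\ref{app:casimir}, and its value at $v=1$ is $\Cas_\fg+\|\rho\|^2$.

For $y\in Z(U_\fl)$ we define $y(\Lambda)$ in the same way, using the highest weight $\Lambda-\rho_\fl$. This function determines $y$ and is invariant under the Weyl group of~$\fl$.

\subsection{The quantised nilradical}
We use the adjoint action
\[
 x\trr u=\sum x_{(2)}\,u\,S^{-1}(x_{(1)}),\qquad\text{so that}\qquad xu=\sum(x_{(2)}\trr u)\,x_{(1)} .
\]
Let $\pi\colon U_\fp\to U_\fl$ be the projection onto level zero, and put
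\[
 N=\Bigl\{u\in U_\fp\Bigm|\sum\pi(u_{(1)})\otimes u_{(2)}=1\otimes u\Bigr\}.
\]
By Radford's theorem~\cite{Rad}, $N$ is a subalgebra stable under $U_\fl$, and multiplication $N\otimes U_\fl\to U_\fp$ is bijective. Therefore multiplication also gives an isomorphism
\begin{equation}\label{eq:tri}
 N\otimes U_{\bar\fp}\cong U .
\end{equation}
The algebra $N=\Bbbk\oplus N^+$ is graded by the level, and its components are lattices. Its fibre at $v=1$ is $U(\fu)$.

Heckenberger and Kolb~\cite{HK} proved that the parabolic Bernstein--Gelfand--Gelfand resolution is exact for every $q$ which is not a root of unity. For the trivial module it is a minimal free resolution over~$N$. We need only the following consequence:
\begin{equation}\label{eq:kostant}
 \text{in every fibre, $\Tor^N_k(\C,\C)$ has the same character as $H_k(\fu,\C)$.}
\end{equation}

\section{The $q$-deformed Clifford algebra and the Koszul differential}\label{sec:cl}

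\begin{Definition}
For $0\le k\le n=\dim\fu$, let $\bS_k$ be the lattice with the character of $\bigwedge^k\fu\otimes\C_{-\rho_\fu}$. The \emph{spin module} is $\bS=\bigoplus_k\bS_k$, and the \emph{$q$-deformed Clifford algebra} is $\Cl_q(\fs)=\End_\Bbbk(\bS)$. Both are graded by~$k$.
\end{Definition}

As in~\cite{KP,KTS}, the algebra $\Cl_q(\fs)$ is isomorphic to the classical Clifford algebra. The deformation lies in the homomorphism $U_\fl\to\Cl_q(\fs)$ given by the action on~$\bS$.

A right $N$-module $Y$ is called \emph{equivariant} if it has a $U_\fl$-action with
\[
 x(yu)=\sum(x_{(2)}y)(x_{(1)}\trr u),\qquad x\in U_\fl,\ y\in Y,\ u\in N.
\]
For a lattice $L$, the module $L\otimes N$ is equivariant for the action $x(l\otimes u)=\sum x_{(2)}l\otimes x_{(1)}\trr u$. Equivariant maps $L\otimes N\to Y$ correspond to $U_\fl$-maps $L\to Y$.

\begin{Proposition}\label{prop:res}
Over $R$ there is an exact sequence of equivariant $N$-modules
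\begin{equation}\label{eq:res}
 0\to\bS_n\otimes N\to\dots\to\bS_1\otimes N\to\bS_0\otimes N\to\bS_0\to0
\end{equation}
whose fibre at $v=1$ is the Chevalley--Eilenberg resolution, twisted by $\C_{-\rho_\fu}$.
\end{Proposition}

\begin{proof}
We first build a minimal resolution of $\bS_0$ with terms $H_k\otimes N$, where the $H_k$ are lattices. Suppose that the terms of degree less than $k$ have been found, and let $Y$ be the kernel of the last map. In each level we have a bounded exact sequence of free $R$-modules, so the formation of $Y$ commutes with specialisation. By minimality, the fibres of $H_k:=Y/YN^+$ are the spaces $\Tor_k^N(\bS_0,\C)$. By~\eqref{eq:kostant}, each weight space of $H_k$ has fibres of constant dimension. It is therefore free, and $H_k$ is a lattice. A $U_\fl$-linear section $H_k\to Y$ gives a surjection $H_k\otimes N\to Y$ which is bijective modulo~$N^+$. The process ends at $k=n$.

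At $v=1$, the Chevalley--Eilenberg resolution is equivariantly isomorphic to the direct sum of the minimal resolution and some complexes $B\otimes U(\fu)\xrightarrow{\mathrm{id}}B\otimes U(\fu)$. Add the corresponding complexes over $R$. We obtain a resolution of the form~\eqref{eq:res} whose fibre is carried to the Chevalley--Eilenberg resolution by equivariant automorphisms $g_k$ of $\bS_k\otimes U(\fu)$.

It remains to lift the $g_k$. Write $g_k=g'+g''$, where $g'$ is an automorphism of the $\fl$-module $\bS_k$ and $g''$ maps $\bS_k$ to $\bS_k\otimes N^+$. Lift $g'$ by constant matrices on the multiplicity spaces, and lift $g''$ to any $U_\fl$-map. The lift of $g''$ lowers the level in the factor $\bS_k$, so the sum of the two lifts is invertible.
\end{proof}

Since~\eqref{eq:res} splits over $U_\fl$, it stays exact in every fibre.

\subsection{Koszul complexes}
By a \emph{bimodule} we mean a $(U_\fl,U)$-bimodule, and $\Hom$ without a subscript refers to bimodule maps. For a lattice $L$, we make $U\otimes L$ a bimodule by letting $U_\fl$ act diagonally on the left and $U$ act by right multiplication. Bimodules of this form are called \emph{free}. Restricting a map to $1\otimes L$ gives
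\begin{equation}\label{eq:hom}
 \Hom(U\otimes L,Y)=\Bigl\{\phi\colon L\to Y\Bigm|x\phi(l)=\sum\phi(x_{(2)}l)\,x_{(1)}\text{ for all }x\in U_\fl\Bigr\}.
\end{equation}
This space depends only on the $(U_\fl,U_\fl)$-bimodule structure of~$Y$.

If $Y$ is an equivariant $N$-module, then $Y\otimes_NU$ is a bimodule with left action $x(y\otimes u)=\sum x_{(2)}y\otimes x_{(1)}u$. For $Y=L\otimes N$ this gives $U\otimes L$. For $Y=\bS_0$ it gives the universal generalised Verma module
\[
 M=\bS_0\otimes_NU\cong\bS_0\otimes U_{\bar\fp}.
\]

A \emph{Koszul complex} is a finite complex $(\cP_k,d)_{k\ge0}$ of free bimodules with an augmentation $\cP_0\to M$, such that $\cP\to M\to0$ is exact after applying $\Hom(U\otimes L,-)$ for every lattice~$L$.

Applying $-\otimes_NU$ to~\eqref{eq:res} gives a complex $(U\otimes\bS,d)$ augmented to $M$. By~\eqref{eq:tri} we have $Y\otimes_NU=Y\otimes U_{\bar\fp}$. Thus a $U_\fl$-linear splitting of~\eqref{eq:res} gives a splitting of this complex by $(U_\fl,U_\fl)$-bimodule maps. By~\eqref{eq:hom} it is a Koszul complex, which we call \emph{standard}. For a left $U$-module $X$, the induced complex $(X\otimes\bS,d)$ computes $\Tor^N(\bS_0,X)$.

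For two Koszul complexes put $\cH^j=\bigoplus_k\Hom(\cP_k,\cP'_{k+j})$. The differential $\partial_0a=d'a-(-1)^jad$ maps $\cH^j$ to $\cH^{j-1}$.

\begin{Proposition}\label{prop:van}
Every endomorphism of $M$ is left multiplication by a unique element of $Z(U_\fl)$. The cohomology of $(\cH,\partial_0)$ vanishes in all degrees $j\ne0$. In degree $0$ it is identified with $Z(U_\fl)$ by sending a chain map to the endomorphism it induces on~$M$.
\end{Proposition}

\begin{proof}
Any two Koszul complexes are homotopy equivalent over $M$, by the usual comparison argument for projective resolutions. So we may assume that $\cP$ is standard. By the definition of a Koszul complex, the augmentation gives a quasi-isomorphism $\cH\to\Hom(\cP,M)$.

Let $\phi\colon\bS_k\to\bS_0\otimes U_{\bar\fp}$ be as in~\eqref{eq:hom}. The condition for the Cartan part of $U_\fl$ says that the $U_{\bar\fp}$-components of $\phi$ have weights occurring in $\bigwedge^k\fu$. These weights have level at least $k$, while all weights of $U_{\bar\fp}$ have level at most~$0$. Hence $\Hom(\cP_k,M)=0$ for $k>0$. For $k=0$, the map $\phi$ is given by an element of $U_{\bar\fp}$ of level zero, that is, by an element of $U_\fl$. The remaining conditions in~\eqref{eq:hom} say that this element is central. Therefore $\Hom(\cP,M)=\Hom(\cP_0,M)=\End(M)=Z(U_\fl)$.
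\end{proof}

\subsection{The map $\zeta$}
Right multiplication by $z\in Z(U)$ is an endomorphism of $M$. It therefore equals left multiplication by some $\zeta(z)\in Z(U_\fl)$. The $U_\fl$-module $M\otimes_UV_\lambda$ is simple with lowest weight $w_0\lambda-\rho_\fu$, where $w_0$ is the longest element of $W$. Hence $\zeta(z)$ and $z$ take the same value at $w_0(\lambda+\rho)$. These points are Zariski dense, so
\[
 \zeta(z)(\Lambda)=z(\Lambda)\qquad\text{for all }\Lambda .
\]
Thus $\zeta\colon Z(U)\to Z(U_\fl)$ is the Harish-Chandra homomorphism.

\section{The relative Weil algebra and the cubic Dirac operator}\label{sec:dirac}

For $x\in U_\fl$, let $x_\Delta$ be the image of $\Delta x$ in $U\otimes\Cl_q(\fs)$.

\begin{Definition}
The \emph{relative Weil algebra} $\cW=\cW_q(\fg,\fl)$ is the centraliser of all the $x_\Delta$ in $U\otimes\Cl_q(\fs)$.
\end{Definition}

Equivalently, $\cW$ is the algebra of endomorphisms of the bimodule $U\otimes\bS$. It inherits a grading $\cW=\bigoplus\cW^j$ from the Clifford algebra, and $d\in\cW^{-1}$.

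An element $w=\sum z_r\otimes y_r$ of $Z(U)\otimes Z(U_\fl)$ acts on every bimodule by $m\mapsto\sum y_rmz_r$, and this action commutes with all bimodule maps. In $\cW$ it is the central element $\sum(z_r\otimes1)(y_r)_\Delta$, which we also denote by $w$. On $M$ it acts by
\[
 \bar w=\sum\zeta(z_r)\,y_r\in Z(U_\fl).
\]
A \emph{Dirac operator with square $w$} on a Koszul complex $(\cP,d)$ is an endomorphism
\[
 D=d+D_1+D_3+\cdots,\qquad D_j\colon\cP_k\to\cP_{k+j},
\]
such that $D^2=w$. The sum is finite.

\begin{Theorem}\label{thm:exist}
Let $w\in Z(U)\otimes Z(U_\fl)$.
\begin{enumerate}
\item If $\bar w=0$, then every Koszul complex carries a Dirac operator with square $w$. In particular, $z\otimes1-\zeta(z)_\Delta$ is the square of a Dirac operator in $\cW$ for every $z\in Z(U)$.
\item If $w$ is the square of an odd element of $\cW$, then $\bar w=0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
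(1) Take $\cP'=\cP$ in Proposition~\ref{prop:van}. Then $w$ is a chain map inducing zero on $M$, so $w=[d,D_1]$ for some $D_1\in\cH^1$. Suppose that $D'=d+D_1+\dots+D_{m-1}$, with $m\ge2$ even, satisfies
\[
 r:=D'^2-w\in\cH^{\ge m}.
\]
Since $w$ is central, $[D',r]=0$. The lowest component of this equation is $[d,r_m]=0$. By Proposition~\ref{prop:van}, $r_m=-[d,D_{m+1}]$ for some $D_{m+1}\in\cH^{m+1}$. Then $(D'+D_{m+1})^2-w\in\cH^{\ge m+2}$. The grading is bounded, so the induction terminates.

(2) The weight $\lambda+\rho_\fu$ has multiplicity one in $V_\lambda\otimes\bS$, so every odd element of $\cW$ kills its weight vector. The element $w$ acts on this vector by $\bar w(\lambda+\rho)$. Hence $\bar w$ vanishes on a Zariski dense set.
\end{proof}

Now let $D$ and $D'$ be Dirac operators with the same square on Koszul complexes $\cP$ and $\cP'$. Then
\[
 \partial a=D'a-(-1)^ja D\qquad(a\in\cH^j)
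\]
defines a differential on $\cH$, whose component of lowest degree is $\partial_0$. If $a\in\cH^{\ge j}$ is a $\partial$-cocycle, then $\partial_0a_j=0$. In particular, the degree zero component of a cocycle $a\in\cH^{\ge0}$ is a chain map. Let $\sigma(a)\in Z(U_\fl)$ be the endomorphism of $M$ which it induces.

\begin{Lemma}\label{lem:key}
\begin{enumerate}
\item Every $\partial$-cocycle is cohomologous to one in $\cH^{\ge0}$.
\item Every chain map in $\cH^0$ is the degree zero component of an even cocycle in $\cH^{\ge0}$.
\item A cocycle $a\in\cH^{\ge0}$ is a coboundary if and only if $\sigma(a)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $a\in\cH^{\ge j}$ be a cocycle. Suppose that $j\ne0$, or that $j=0$ and $\sigma(a)=0$. By Proposition~\ref{prop:van}, $a_j=\partial_0b$ with $b\in\cH^{j+1}$, and then $a-\partial b\in\cH^{\ge j+1}$. Iterating this step proves (1) and the ``if'' part of (3). It also shows that every cocycle in $\cH^{\ge1}$ lies in $\partial\cH^{\ge2}$.

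If $a_0$ is a chain map, then $\partial a_0$ is an odd cocycle in $\cH^{\ge1}$. So $\partial a_0=\partial b$ for an even $b\in\cH^{\ge2}$, and $a_0-b$ is the cocycle required in (2).

Finally, let $a=\partial b\in\cH^{\ge0}$. If $b\in\cH^{\ge j}$ with $j\le0$, then $\partial_0b_j=0$. We can remove $b_j$ without changing $a$: subtract a coboundary if $j<0$, and a cocycle given by (2) if $j=0$. So we may assume that $b\in\cH^{\ge1}$. Then $a_0=\partial_0b_1$ and $\sigma(a)=0$.
\end{proof}

\begin{Corollary}\label{cor:unique}
Two Dirac operators with the same square on the same Koszul complex are conjugate by an even element of $1+\cH^{\ge2}$. Two Dirac operators $D$, $D'$ with the same square on any two Koszul complexes are homotopy equivalent. That is, there are even maps $f$, $g$ with $fD=D'f$ and $gD'=Dg$, such that $gf-1=[D,h]$ and $fg-1=[D',h']$ for some $h$, $h'$.
\end{Corollary}

\begin{proof}
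For the first claim apply Lemma~\ref{lem:key}(2) to the identity map. For the second, choose even cocycles $f$, $g$ with $\sigma(f)=\sigma(g)=1$, and apply Lemma~\ref{lem:key}(3) to $gf-1$ and $fg-1$.
\end{proof}

\begin{Theorem}\label{thm:main}
Over $R$ there is a Dirac operator $D_q\in\cW_q(\fg,\fl)$ with
\begin{equation}\label{eq:square}
 D_q^2=C\otimes1-\zeta(C)_\Delta
\end{equation}
whose value at $v=1$ is Kostant's cubic Dirac operator. It specialises to a $U_q(\fl)$-invariant element of $U_q(\fg)\otimes\Cl_q(\fs)$ satisfying~\eqref{eq:square} for every $q$ which is not a root of unity.
\end{Theorem}

\begin{proof}
Theorem~\ref{thm:exist} gives a Dirac operator $D'$ over $R$ satisfying~\eqref{eq:square}. Kostant's operator $D$ is the sum of a nonzero multiple of the $\fu$-homology differential and a term of degree~$1$; see~\cite{Kos99,HPR}. We normalise the action of $\Cl(\fs)$ on $\bigwedge\fu$ so that this multiple is $1$. By Proposition~\ref{prop:res} and~\eqref{eq:classical}, $D$ and $D'|_{v=1}$ are then Dirac operators on the same complex with the same square.

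By Corollary~\ref{cor:unique}, $D=gD'|_{v=1}\,g^{-1}$ with $g=1+g_2+g_4+\cdots$. Each $g_j$ lifts to an element of $\cW^j$ over $R$ by~\ref{app:lift}. The resulting lift $\tilde g$ of $g$ is unipotent, and $D_q=\tilde gD'\tilde g^{-1}$ has the required properties.
\end{proof}

\begin{Example}\label{ex:sl2}
Let $\fg=\fsl_2$, $\fl=\fh$ and $q\neq1$. Let
\[
 \Omega=EF+\frac{q^{-1}K+qK^{-1}}{(q-q^{-1})^2}=FE+\frac{qK+q^{-1}K^{-1}}{(q-q^{-1})^2},\qquad b=\zeta(\Omega)_\Delta .
\]
For a polynomial $p$, put $Q=(p(\Omega)-p(b))/(\Omega-b)$. With respect to $\bS=\bS_0\oplus\bS_1$ we have
\[
 \begin{pmatrix}0&E\\QF&0\end{pmatrix}^2=Q\,(\Omega-b)=p(\Omega)-p(b).
\]
For $Q=1$ this is an operator of the kind studied in~\cite{PS}. For $p(\Omega)=C$ one finds $Q=\frac12(q-q^{-1})^2(\Omega+b)$. A Casimir element thus appears among the coefficients of the Dirac operator, as it does in~\cite{KP}.
\end{Example}

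\section{Vogan's conjecture}\label{sec:vogan}

Let $D\in\cW$ be any Dirac operator on the standard complex, for example $D_q$. Since $D^2$ is central, $d_D=[D,\cdot\,]$ is a differential on~$\cW$.

\begin{Theorem}\label{thm:vogan}
The map $y\mapsto y_\Delta$ is injective on $Z(U_\fl)$, and
\[
 \ker d_D=Z(U_\fl)_\Delta\oplus\im d_D .
\]
For every $z\in Z(U)$ there is an odd $a\in\cW$ such that
\begin{equation}\label{eq:vogan}
 z\otimes1-\zeta(z)_\Delta=Da+aD .
\end{equation}
\end{Theorem}

\begin{proof}
Apply Lemma~\ref{lem:key} with $D'=D$. It shows that $\sigma$ identifies the cohomology of $d_D$ with $Z(U_\fl)$. The elements $y_\Delta$ and $z\otimes1$ are cocycles of degree zero, with $\sigma(y_\Delta)=y$ and $\sigma(z\otimes1)=\zeta(z)$. All the claims follow.
\end{proof}

For any $U$-module $X$, the operator $D$ acts on $X\otimes\bS$ and commutes with $U_\fl$. The \emph{Dirac cohomology} of $X$ is the $U_\fl$-module
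\[
 H_D(X)=\ker D/(\ker D\cap\im D).
\]
By Corollary~\ref{cor:unique}, up to isomorphism it depends only on $D^2$. It may also be computed from $\cP\otimes_UX$ for any other Koszul complex~$\cP$.

\begin{Corollary}[Vogan's conjecture]\label{cor:vogan}
Let $X$ be a $U_q(\fg)$-module with infinitesimal character $\chi$. If $H_D(X)$ has a $U_q(\fl)$-subquotient which is a highest weight module with highest weight $\gamma$, then
\[
 \chi(z)=z(\gamma+\rho_\fl)\qquad\text{for all }z\in Z(U_q(\fg)).
\]
\end{Corollary}

\begin{proof}
The right-hand side of~\eqref{eq:vogan} maps $\ker D$ into $\im D$, and the left-hand side preserves $\ker D$. Hence $\zeta(z)$ acts on $H_D(X)$ by $\chi(z)$.
\end{proof}

\begin{Remark}
For $\fl=\fh$ the argument also applies when $q$ is a root of unity of odd order greater than $3$, with $U$ the De Concini--Kac form. The algebra $N$ has a filtration whose graded algebra is a $q$-polynomial ring in the root vectors~\cite{DCK}. Lifting the Koszul resolution of this ring gives an exact sequence~\eqref{eq:res}. If all maps and all central elements are required to have degree zero for the root lattice grading, then the proofs of Theorem~\ref{thm:exist}(1), Corollary~\ref{cor:unique} and Theorem~\ref{thm:vogan} need no change.
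\end{Remark}

\section{The action of $D_q$ on $U_q(\fg)$-modules and Dirac cohomology}\label{sec:coh}

From now on $q\in\C^\times$ is not a root of unity and $D=D_q$.

Suppose that $X$ has an infinitesimal character and that $X\otimes\bS$ is a direct sum of modules $L_\gamma$ with finite multiplicities. Let $\ind_\gamma X$ be the multiplicity of $L_\gamma$ in the even part of $X\otimes\bS$ minus its multiplicity in the odd part. On the multiplicity space of $L_\gamma$, the operator $D^2$ is a scalar. If the scalar is nonzero, then $D$ is invertible there. Otherwise $D$ is a differential on a filtered space, with leading term $d$. In both cases
\begin{equation}\label{eq:ineq}
 |\ind_\gamma X|\le[H_D(X):L_\gamma]\le[\Tor^N(\bS_0,X):L_\gamma].
\end{equation}

\begin{Theorem}\label{thm:fd}
For every dominant $\lambda\in P$,
\[
 H_D(V_\lambda)=\bigoplus_uL_{u(\lambda+\rho)-\rho_\fl},
\]
where $u$ runs over the elements of $W$ for which $u\rho$ is dominant for~$\fl$.
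\end{Theorem}

\begin{proof}
If $L_\gamma$ occurs in $H_D(V_\lambda)$, then $\gamma+\rho_\fl\in P$. Since $q$ is not a root of unity, Corollary~\ref{cor:vogan} gives $\gamma+\rho_\fl\in W(\lambda+\rho)$. So only the listed modules can occur. The character of $V_\lambda\otimes\bS$ is classical, so each of them occurs exactly once in $V_\lambda\otimes\bS$, by~\cite{Kos99}. Now apply the first inequality in~\eqref{eq:ineq}.
\end{proof}

\begin{Theorem}\label{thm:hw}
Let $q$ be transcendental and let $\lambda\in P$ be dominant for $\fl$. Let $X_q$ and $X_1$ be the simple modules with highest weight $\lambda$ over $U_q(\fg)$ and $\fg$. Then $H_D(X_q)$ has the same character as $H_\bullet(\fu,X_1)\otimes\C_{-\rho_\fu}$. In particular, its multiplicities are given by Kazhdan--Lusztig polynomials as in~\cite{HX}.
\end{Theorem}

\begin{proof}
We use two known facts. The modules $X_q$ and $X_1$ have the same character~\cite{EK,AnM}. Moreover, each $\fl$-type occurs in $H_\bullet(\fu,X_1)$ in degrees of one parity only~\cite{Soe,HX}.

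Let $X_R$ be the $U_R$-module generated by the highest weight vector of the simple module over $\C(v)$. Its weight spaces are free over $R$, and by the first fact its fibre at $v=1$ is $X_1$. Over $\C(v)$, this simple module and the algebra $N$ are defined over $\mathbb Q(v)$. So the multiplicities in $\Tor^N(\bS_0,X_q)$ are those over $\C(v)$. Semicontinuity for the complex $(X_R\otimes\bS,d)$ then gives
\[
 [\Tor^N(\bS_0,X_q):L_\gamma]\le[H_\bullet(\fu,X_1)\otimes\C_{-\rho_\fu}:L_\gamma].
\]
By the second fact the right-hand side is $|\ind_\gamma X_1|=|\ind_\gamma X_q|$. Hence all these inequalities, and those in~\eqref{eq:ineq}, are equalities.
\end{proof}

\subsection{Weyl group symmetry}
For the rest of this section $\fl=\fh$. Let $T_i$ be Lusztig's automorphism of $U$, with
\[
 T_i(E_i)=-F_iK_i,\qquad T_i(F_i)=-K_i^{-1}E_i,\qquad T_i(K_\mu)=K_{s_i\mu}.
\]
For a module $X$, let ${}^{T_i}X$ be the same space with $u$ acting as $T_i(u)$. Call a weight $\mu$ \emph{good} if either $v>0$ and $\mu$ is real, or $q$ is transcendental and $\mu\in P$.

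\begin{Theorem}\label{thm:weyl}
For every weight module $X$ and every good weight $\mu$,
\[
 H_D({}^{T_i}X)_{s_i\mu}\cong H_D(X)_\mu .
\]
\end{Theorem}

\begin{proof}
Write $\alpha$, $s$, $T$, $E$, $F$ for $\alpha_i$, $s_i$, $T_i$, $E_i$, $F_i$. Let $\fl'$ be the Levi subalgebra for $J=\{i\}$, with corresponding objects $M'$ and $\zeta'$. Let $(\cP,D')$ be the Dirac operator for $(\fg,\fl')$ given by Theorem~\ref{thm:main}.

\emph{Step 1: reduction to rank one.} Let $\Omega\in Z(U_{\fl'})$ be as in Example~\ref{ex:sl2}, with $q_i$ in place of $q$. Put $x=q^{(\alpha,\mu)}$, so that $\Omega(\mu)=(x+x^{-1})/(q_i-q_i^{-1})^2$. The value $C(\mu)$ is a constant plus a nonzero multiple of $\sum_\beta q^{2(\beta,\mu)}$, where $\beta$ runs over all roots. If $m=(\beta,\alpha^\vee)>0$, then $\beta$ and $s\beta$ together contribute
\[
 q^{(2\beta-m\alpha,\mu)}(x^m+x^{-m})
\]
to this sum. Hence $\zeta'(C)=p(\Omega)$ for a polynomial $p$ whose coefficients are combinations of the $K_\nu$ with $\nu\perp\alpha$. Up to a nonzero constant, its derivative at $\mu$ is
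\[
 p'(\Omega(\mu))=\sum_{\beta\,:\,m>0}m\,q^{(2\beta-m\alpha,\mu)}\,(x^{m-1}+x^{m-3}+\dots+x^{1-m}).
\]
This is a sum of powers of $q$ with positive coefficients. So $p'(\Omega(\mu))\ne0$ when $\mu$ is good.

The cone of left multiplication by $E$ on $\cP$ is $\cP\otimes(\C_{-\alpha/2}\oplus\C_{\alpha/2})$. It resolves $(M'/EM')\otimes\C_{-\alpha/2}=M$. For $\fl=\fh$ the functors~\eqref{eq:hom} only take weight spaces, so this cone is a Koszul complex for $(\fg,\fh)$. With $Q$ formed from $p$ as in Example~\ref{ex:sl2}, the matrix
\[
 \mathcal D=\begin{pmatrix}D'&E\\QF&-D'\end{pmatrix}
\]
is a Dirac operator on the cone. Its square is $(C-\zeta'(C))+(\zeta'(C)-\zeta(C))=D^2$. Put $Y=\cP\otimes_UX$. By Corollary~\ref{cor:unique}, $H_D(X)_\mu$ is the cohomology of $\mathcal D$ on $Y_{\mu+\alpha/2}\oplus Y_{\mu-\alpha/2}$. On this space $Q=(p(\Omega)-p(\Omega(\mu)))/(\Omega-\Omega(\mu))$.

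\emph{Step 2: twisting.} Twist both actions on $\cP$ by $T$. The automorphism $T$ preserves $U_{\fl'}$, the parabolic subalgebra and the level, so the twist of $M'$ is isomorphic to $M'$. By~\cite[37.3.2]{Lus}, $(T^{-1}\otimes T^{-1})\Delta T$ is conjugate to $\Delta$ by the quasi-$R$-matrix of $\fl'$. This series acts on $U\otimes L$ as a finite sum, and the twist of $L$ is isomorphic to $L$. So the twist of a free bimodule $U\otimes L$ is isomorphic to $U\otimes L$. Finally, $T$ fixes $C$ and $\zeta'(C)$.

Therefore the twist of $(\cP,D')$ is again a Koszul complex with a Dirac operator having the same square. By Corollary~\ref{cor:unique}, $\cP\otimes_U{}^TX$ is $U_{\fl'}$-linearly homotopy equivalent to ${}^TY$. Hence $H_D({}^TX)_{s\mu}$ is computed by the matrix of Step~1 with $T(E)$ and $T(F)$ in place of $E$ and $F$, acting on $Y_{\mu-\alpha/2}\oplus Y_{\mu+\alpha/2}$. Rescale one summand, interchange the two summands, and conjugate by the parity operator of $Y$. The matrix becomes
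\[
 \widetilde{\mathcal D}=\begin{pmatrix}D'&QE\\F&-D'\end{pmatrix}\qquad\text{on }Y_{\mu+\alpha/2}\oplus Y_{\mu-\alpha/2}.
\]

\emph{Step 3: comparison.} The map $\diag(Q,1)$ intertwines $\mathcal D$ with $\widetilde{\mathcal D}$, and $\diag(1,Q)$ intertwines $\widetilde{\mathcal D}$ with $\mathcal D$. Both composites equal $Q$. Moreover,
\[
 \Bigl[\mathcal D,\begin{pmatrix}0&0\\F&0\end{pmatrix}\Bigr]=\Omega-\Omega(\mu)=\Bigl[\widetilde{\mathcal D},\begin{pmatrix}0&E\\0&0\end{pmatrix}\Bigr].
\]
So $Q$ acts on both cohomology spaces by the nonzero scalar $p'(\Omega(\mu))$, and both intertwiners induce isomorphisms.
\end{proof}

\begin{Corollary}
Let $\lambda$ be good. The Dirac cohomology of the Verma module with highest weight $\lambda$ is one-dimensional, of weight $\lambda+\rho$.
\end{Corollary}

\begin{proof}
Let $X$ be this module. All weights of $X\otimes\bS$ are good, and the weight $\lambda+\rho$ has multiplicity one. By~\eqref{eq:ineq} it occurs in $H_D(X)$. Twisting along a reduced expression of $w_0$ turns $X$ into a lowest weight Verma module, which is free of rank one over $N$. Theorem~\ref{thm:weyl} and~\eqref{eq:ineq} give $\dim H_D(X)\le1$.
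\end{proof}

The $\fu$-homology of a reducible Verma module has dimension greater than one. So the terms $D_1,D_3,\dots$ do change the cohomology, exactly as they do for $q=1$.

\section{Real forms}\label{sec:real}

Let $v>0$ and $v\ne1$, and let $\fl$ be arbitrary again. For signs $\epsilon_i$, the formulas
\[
 E_i^*=\epsilon_iF_iK_i,\qquad F_i^*=\epsilon_iK_i^{-1}E_i,\qquad K_\mu^*=K_\mu
\]
define a real form of $U_q(\fg)$. Suppose that $\fu$ is abelian and that $\epsilon_i=-1$ exactly for $i\notin J$. This real form quantises a Lie algebra of Hermitian type, such as $\mathfrak{su}_{m,n}$, and $U_q(\fl)$ quantises its maximal compact subalgebra. For such real forms, Corollary~\ref{cor:vogan} is Vogan's conjecture in its original setting of $(\fg,K)$-modules.

For the compact form, where all $\epsilon_i=1$, we also have the Dirac inequality.

\begin{Theorem}
On $V_\lambda\otimes\bS$ the operator $D_q$ is diagonalisable with real eigenvalues. On the isotypic component of $L_\gamma$,
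\[
 D_q^2=\frac1\kappa\sum_{\alpha>0}\Bigl([(\alpha,\lambda+\rho)]_q^2-[(\alpha,\gamma+\rho_\fl)]_q^2\Bigr)\ge0,
\]
with equality if and only if $\gamma+\rho_\fl\in W(\lambda+\rho)$. Moreover, $\ker D_q=\ker D_q^2=H_D(V_\lambda)$.
\end{Theorem}

\begin{proof}
The formula is~\eqref{eq:square}. The weight $\gamma+\rho_\fl$ is the sum of a weight of $V_\lambda$ and a weight of $V_\rho$, so it lies in the convex hull of $W(\lambda+\rho)$. The function $C$ is $W$-invariant and strictly convex on real weights. This gives the inequality and the case of equality. In that case $L_\gamma$ has multiplicity one, so the odd operator $D_q$ vanishes on it. On every other isotypic component $D_q^2$ is a positive scalar.
\end{proof}

\begin{Remark}
We do not prove that $D_q$ can be chosen self-adjoint, and we obtain no Dirac inequality for the noncompact real forms. The construction uses the $\fl$-stable splitting $\fs=\fu\oplus\bar\fu$, so it does not apply to quantum symmetric pairs of non-Hermitian type. The components $D_j$ are given by a finite recursion, and we have no closed formula for them.
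\end{Remark}

\appendix
\section{Integrality over $R$}

\subsection{Lattices}\label{app:lattices}
The Weyl module $L_\gamma$ over $R$ is generated by the highest weight vector of the simple $U_\fl$-module over $\C(v)$. It is free and has the classical character. Its fibres are therefore simple, and they are non-isomorphic for different~$\gamma$. For a finite set of weights $\gamma$, the map $U_\fl\to\bigoplus_\gamma\End_R(L_\gamma)$ is surjective in every fibre, hence surjective. A lattice is torsion-free and is completely reducible over $\C(v)$, so it is a module over such a product of matrix algebras. It is thus a direct sum of Weyl modules.

\subsection{The Casimir element}\label{app:casimir}
The Harish-Chandra projection of $C$ is
\[
 \frac1\kappa\sum_{\alpha>0}\left(\frac{q^{(\alpha,\rho)}K_\alpha-q^{-(\alpha,\rho)}K_\alpha^{-1}}{q-q^{-1}}\right)^2,
\]
which lies in $U_R$. Let $f$ generate the ideal of all $r\in R$ with $rC\in U_R$. Suppose that $f$ vanishes at some point. Then $fC$ specialises there to a nonzero central element whose Harish-Chandra projection is zero. This is impossible, so $f$ is a unit and $C\in U_R$.

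\subsection{Lifting invariants}\label{app:lift}
We show that specialisation at $v=1$ maps $\cW^j$ onto its classical counterpart. Let $U_R^{\mathrm f}$ be the set of elements of $U_R$ which are locally finite for the action $\trr$. It is a subalgebra and a submodule, and it is a union of lattices. By~\cite{JL} it contains $(K_{-2\omega}-1)/(v-1)$ for every dominant $\omega\in P$. Its image in $U(\fg)$ therefore contains $\fh$, hence $\fg$, and so is all of $U(\fg)$.

By~\eqref{eq:hom}, an element of $\cW^j$ is a collection of $U_\fl$-maps $\bS_k\to U\otimes\bS_{k+j}$, where $U_\fl$ acts on the target by
\[
 u\otimes s\mapsto\sum(x_{(1)}\trr u)\otimes x_{(2)}s .
\]
Take such a map at $v=1$. Its image is contained in the image of some lattice $L\subset U_R^{\mathrm f}\otimes\bS_{k+j}$. By complete reducibility the map factors through the fibre of $L$. By~\ref{app:lattices}, it then lifts to a map $\bS_k\to L$ over~$R$.

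\end{document}
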